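\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}{\bar\jmath}

\begin{document}

\title{An Elementary Achievability Proof for the Uplink\\ with Variable Backhaul Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users reach a central processor through two oblivious base stations. Each backhaul link takes one of two capacities at random, and no transmitter knows the state of the links ahead of it. Karasik, Simeone and Shamai derived average throughputs for this system from the coding theorems for multiple access, successive refinement and distributed compression. A short self-contained proof is given that uses none of these theorems. Each base station takes the first point of a shared Poisson process to fall under its test-channel density and reports roughly when that point arrived. The compression noise is then exactly Gaussian, and the rest follows from Markov's inequality and the law of large numbers. The results for quasi-static fading are proved exactly as stated. The results without fading are proved after one omitted rate constraint is restored. An upper bound valid for all codes shows that, without this constraint, they are false.
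\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a cloud radio access network, the Base Stations (BSs) compress what they hear from the Mobile Users (MUs) and leave decoding to a Remote Central Processor (RCP). Relays that do not know the users' codebooks were studied in \cite{Sanderovich} for fixed backhaul links, and in \cite{Simeone} for one user and links that may fail. Karasik, Simeone and Shamai \cite{KSS} treated two users, two-state links and quasi-static fading; see \cite{Tajer} for a survey of the area. Their main result is the throughput achieved by broadcast coding (BC) \cite{Shamai}, \cite{Whiting} combined with layered compression. It is stated in \cite[Props.~1,~2]{KSS} without fading and in \cite[Props.~4,~5]{KSS} with fading.

The proof in \cite{KSS}, which is the only one we know, invokes the coding theorems for multiple access, successive refinement and distributed source coding. Behind these lie the covering, packing and Markov lemmas and, for Gaussian signals, a discretization argument \cite{EGK}. Shorter routes to theorems of this kind have since been found. They rest on stochastic coders and Jensen's inequality \cite{YAG}, on soft covering \cite{SCP}, or on the Poisson matching lemma \cite{LA}. For finite alphabets, the last of these has been extended to general acyclic networks \cite{LiuLi} and applied to a single oblivious relay \cite{LAL}. That an oblivious relay can simulate its test channel is also exploited in \cite{ZhaoLi}.

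In this paper, we derive all four throughputs from two union bounds, one for the backhaul and one for the messages. The only tools are the law of large numbers, Markov's inequality and the defining properties of a Poisson process. There are no typical sets, bins or nested quantization codebooks. Unlike a proof along the lines of \cite{YAG}, \cite{SCP} or \cite{LA}, ours also needs no change of measure, no approximation in total variation and no matching lemma.

The backhaul step is a one-way, continuous variant of the sampling protocol of Braverman and Rao \cite{BR}. That protocol sends the coarse position of an accepted point and then hashes of it; here a finer position is sent and nothing else. The conclusion of this step is not new, as it also follows from the Wyner--Ziv argument of \cite{LA}. We obtain joint decompression by time sharing between two orders of successive Wyner--Ziv coding (see \cite{ChenBerger}). Messages are decoded by Shannon's threshold test \cite{Shannon}, in its multiple access form \cite{Han}. The layering and the test channels are those of \cite{KSS}.

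The fading results \cite[Props.~4,~5]{KSS} are proved at full strength. We do not prove \cite[Props.~1,~2]{KSS} as printed, because as printed they are false: they omit a constraint on the second layer, and for some parameters they promise more than any code delivers. We prove them with that constraint added and nothing else weakened. The upper bound \cite[Prop.~3]{KSS}, which concerns a restricted class of strategies, is not treated.

Section~\ref{sec:model} sets up the model and states the two lemmas on which everything rests. Sections~\ref{sec:nf} and~\ref{sec:f} give the results without and with fading. The counterexample is in Section~\ref{sec:num}, and Section~\ref{sec:conc} concludes. The achievability proofs are in the appendices.

\textit{Notation:} Logarithms are binary and $\jb=3-j$. Layer $k$ of MU $j$ has the label $jk$, and $\cL_k=\{1k,2k\}$. For a set $\cB$ of labels, $W_{\cB}=(W_{j,k})_{jk\in\cB}$ and $R(\cB)=\sum_{jk\in\cB}R_{j,k}$. Inside arguments, braces are dropped and commas denote unions. Equation numbers in \cite{KSS} refer to the arXiv version.

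\section{System Model and Preliminaries}\label{sec:model}
In each of $n$ channel uses, BS $j\in\{1,2\}$ observes
\begin{equation}\label{eq:ch}
Y_j=a_{j,j}X_j+\alpha a_{j,\jb}X_{\jb}+Z_j ,
\end{equation}
where $0\le\alpha\le1$, the noises are independent standard Gaussians, and every codeword has energy at most $nP$. Without fading, all gains equal $1$, signals are real, and we put $\kappa=1/2$. With quasi-static fading, the gains $\mathbf a$ are independent $\mathcal{CN}(0,1)$ variables that stay fixed over the block, all Gaussians are circularly symmetric complex, and $\kappa=1$. The gains are known to the BSs and the RCP only.

BS $j$ maps $Y_j^n$ to an index $s_j$ with at most $2^{nC}$ values and an index $r_j$ with at most $2^{n\Delta C}$ values, without using the MUs' codebooks. Here $C>0$ and $\Delta C\ge0$. The RCP always receives $s_1$ and $s_2$, while each $r_j$ is lost independently with probability $p$. The backhaul state is $l=1,2,3,4$ according as neither $r_j$, only $r_1$, only $r_2$, or both arrive. Only the RCP knows it.

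MU $j$ has $K$ independent uniform messages $M_j=(M_{j,1},\dots,M_{j,K})$, of rates $R_{j,k}$. In state $(\mathbf a,l)$ the RCP decodes those in a set $\mathcal I_{(\mathbf a,l)}$. The average throughput $T=\mathbb E\,R(\mathcal I_{(\mathbf a,l)})$ is achievable if some sequence of codes makes the error probability, averaged over the state, vanish. Limits of such values, and smaller values, are also called achievable.

Fix $\mathbf a$ and power fractions $\lambda_k\ge0$ that sum to one. Besides \eqref{eq:ch}, the single-letter variables are
\begin{equation}\label{eq:single}
X_j=\sum_{k=1}^K\sqrt{\lambda_kP}\,W_{j,k},\qquad V_{j,2}=Y_j+Q_{j,2},\qquad V_{j,1}=V_{j,2}+Q_{j,1}.
\end{equation}
The $W_{j,k}$, $Z_j$ and $Q_{j,i}$ are independent centered Gaussians. The $W_{j,k}$ have unit variance, and $Q_{j,1},Q_{j,2}$ have variances $\sigma_{j,1}^2\ge0$ and $\sigma_{j,2}^2>0$, which may depend measurably on $\mathbf a$. The coarse description $V_{j,1}$ will be carried by $s_j$ and the fine description $V_{j,2}$ by $r_j$. We require that, for some $b=b(\mathbf a)\ge0$ and $j=1,2$,
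\begin{equation}\label{eq:comp}
I(Y_j;V_{j,1})=C+b,\qquad I(V_{1,1};V_{2,1})\ge2b,\qquad I(Y_j;V_{j,2}|V_{j,1})=\Delta C .
\end{equation}
Let $\Sigma_j=P(|a_{j,j}|^2+\alpha^2|a_{j,\jb}|^2)+1$ be the variance of $Y_j$. Since $Y_j-V_{j,2}-V_{j,1}$ is a Markov chain, the two equalities in \eqref{eq:comp} say that
\begin{equation}\label{eq:var}
\sigma_{j,1}^2+\sigma_{j,2}^2=\frac{\Sigma_j}{2^{(C+b)/\kappa}-1},\qquad
\sigma_{j,2}^2=\frac{\Sigma_j}{2^{(C+b+\Delta C)/\kappa}-1}.
\end{equation}
The choice $b=0$ is always allowed and is called separate decompression.

The best descriptions in the four backhaul states are
\[
\mathbf V_1=(V_{1,1},V_{2,1}),\quad \mathbf V_2=(V_{1,2},V_{2,1}),\quad \mathbf V_3=(V_{1,1},V_{2,2}),\quad \mathbf V_4=(V_{1,2},V_{2,2}).
\]
In state $l$ we call $\mathbf V_1$ and $\mathbf V_l$ \emph{available}; in state $4$ all four pairs are available. Let $\mathbf N_l$ be the diagonal matrix whose $j$th entry is $1+\sigma_{j,2}^2$ if $\mathbf V_l$ contains $V_{j,2}$, and $1+\sigma_{j,1}^2+\sigma_{j,2}^2$ otherwise. Let $\mathbf h_1=(a_{1,1},\alpha a_{2,1})^{\mathsf T}$, $\mathbf h_2=(\alpha a_{1,2},a_{2,2})^{\mathsf T}$ and $\mathbf K(\cB)=P\sum_{jk\in\cB}\lambda_k\mathbf h_j\mathbf h_j^\dagger$. Every rate expression in the achievability results has the form
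\begin{equation}\label{eq:J}
J_l(\cB|\cD)\triangleq I(W_{\cB};\mathbf V_l|W_{\cD})
=\kappa\log\det\Big(\mathbf I+\mathbf K(\cB)\big[\mathbf K((\cB\cup\cD)^c)+\mathbf N_l\big]^{-1}\Big)
\end{equation}
for disjoint sets of labels $\cB$ and $\cD$.

For disjoint $\cS$ and $\cD$, the \emph{step} $(\cS|\cD)_l$ consists of decoding the layers $\cS$ from $\mathbf V_l$ when the layers $\cD$ are known. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
R(\cB)\le J_l(\cB\,|\,\cD,\cS\setminus\cB)\qquad\text{for all nonempty }\cB\subseteq\cS .
\end{equation}
A message is \emph{reachable} in a given state if it is decoded by a sequence of admissible steps that use available pairs, each $\cD$ being contained in the union of the earlier sets $\cS$.

\begin{lemma}[First arrival]\label{lem:first}
Let $U-Y-V$ be a jointly Gaussian Markov chain, where $U$ may be empty and the scalar $V$ has positive variance given $Y$. Let $\rho>I(Y;V|U)$. A sender holds $Y^m$ and a receiver holds $U^m$, where $(Y^m,U^m)$ consists of $m$ independent copies of $(Y,U)$. They share an independent Poisson process of unit intensity on a Euclidean domain that depends only on $m$ and on whether $V$ is real or complex. The sender can produce a sequence $V^m$ and an index with at most $2^{m\rho}$ values such that
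\begin{enumerate}
\item[(i)] for every input $y^m$, the sequence $V^m$ has exactly the law $\prod_{i=1}^mP_{V|Y=y_i}$;
\item[(ii)] given the index, the receiver recovers $V^m$ with probability tending to one as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Reachable messages]\label{lem:reach}
Assume \eqref{eq:comp}, fix any rates $R_{j,k}\ge0$, and let $\mathcal I_{(\mathbf a,l)}$ be the set of reachable messages. Then $\mathbb E\,R(\mathcal I_{(\mathbf a,l)})$ is achievable.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:A}. The random code built there has vanishing error probability in every single state.

\section{No Fading}\label{sec:nf}
Here $\Sigma_j=\Sigma\triangleq P(1+\alpha^2)+1$, and both BSs use the same variances $\sigma_{j,i}^2=\sigma_i^2$.

\subsection{Achievable Throughput}
As in \cite{KSS}, take $K=5$. The layers $\cL_1$ are decoded in all states, $\cL_2$ in states $2,3,4$, the layers $\{13,24\}$ in states $2,4$, the layers $\{23,14\}$ in states $3,4$, and $\cL_5$ in state $4$. The average throughput is then
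\begin{equation}\label{eq:T}
T=R(\cL_1)+(1-p^2)R(\cL_2)+(1-p)\big[R(\cL_3)+R(\cL_4)\big]+(1-p)^2R(\cL_5).
\end{equation}
By \eqref{eq:J}, the conditions \cite[(6a)--(6f)]{KSS}, with equality now permitted, read as follows for $j=1,2$:
\begin{subequations}\label{eq:cond}
\begin{align}
R(\cL_1)&\le J_1(\cL_1|\emptyset),\label{eq:ca}\\
R(\cL_2)&\le J_2(\cL_2|\cL_1),\label{eq:cb}\\
R_{j,3}&\le J_2(13|\cL_1,\cL_2,24),\label{eq:cc}\\
R_{j,4}&\le J_2(24|\cL_1,\cL_2,13),\label{eq:cd}\\
R_{j,3}+R_{\jb,4}&\le J_2(13,24|\cL_1,\cL_2),\label{eq:ce}\\
R(\cL_5)&\le J_4(\cL_5|\cL_1,\cL_2,\cL_3,\cL_4).\label{eq:cf}
\end{align}
\end{subequations}
The omitted constraint is
\begin{equation}\label{eq:extra}
R(\cL_2)\le2\min_{j=1,2}J_2(j2\,|\,\cL_1,\jb2).
\end{equation}

\begin{proposition}[Separate decompression, corrected]\label{prop:sep}
Let $\sigma_1^2,\sigma_2^2$ be given by \eqref{eq:var} with $b=0$. The throughput \eqref{eq:T} is achievable for every power allocation and all rates that satisfy \eqref{eq:cond} and \eqref{eq:extra}.
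\end{proposition}

\begin{proposition}[Joint decompression, corrected]\label{prop:joint}
The same holds when $\sigma_1^2,\sigma_2^2$ solve
\begin{align}
2C&=\frac12\log\Big(1+\frac{P(1-\alpha)^2+1}{\sigma_1^2+\sigma_2^2}\Big)+\frac12\log\Big(1+\frac{P(1+\alpha)^2+1}{\sigma_1^2+\sigma_2^2}\Big),\label{eq:j1}\\
\Delta C&=\frac12\log\Big(1+\frac{\Sigma}{\sigma_2^2}\Big)-\frac12\log\Big(1+\frac{\Sigma}{\sigma_1^2+\sigma_2^2}\Big).\label{eq:j2}
\end{align}
\end{proposition}

The proofs are in Appendix~\ref{app:B}. The variances are those of \cite[(8), (13), (14)]{KSS}, rearranged.

The origin of \eqref{eq:extra} is as follows. Layers $1$ and $5$ are decoded in states that treat the two MUs alike, and there a sum-rate constraint suffices. Layer $2$ must be decoded both in state $2$, which favors MU~$1$, and in state $3$, which favors MU~$2$. Each MU is thus subject to a single-user constraint in its unfavorable state, and \eqref{eq:extra} is the sum of these two constraints. It follows from \eqref{eq:cb} when $\lambda_2=0$, $\alpha=1$ or $\Delta C=0$, so in those cases the original statements hold unchanged.

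\subsection{Upper Bound}
To show that \eqref{eq:extra} cannot simply be dropped, we need a bound that holds for every code and every number of layers. One value of $\alpha$ is enough.

\begin{proposition}\label{prop:ub}
If $\alpha^2=1/2$ and $0<p<1$, every achievable throughput satisfies
\begin{equation}\label{eq:ub}
T\le2p^2C+p(1-p)\Big[2\log\Big(1+\frac P2\Big)+6C\Big]+(1-p)^2\log\Big(1+\frac{3P}2\Big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $T_l$ be the total rate decoded in state $l$. The error probability vanishes in each state, since each has positive probability. Fano's inequality gives $T_1\le2C$. It also gives $T_4\le\log(1+3P/2)$, because the inputs are independent and so each $Y_j$ has average variance at most $1+3P/2$.

Let $M'$ collect the messages of MU~$1$ that are decoded in state $3$, and $M''$ those decoded in state $2$ but not in state $3$. If their rates are $R'$ and $R''$, then MU~$1$ contributes at most $2R'+R''$ to $T_2+T_3$. Put $G=X_1^n+Z_1^n$ and $H=X_1^n/\sqrt2+Z_2^n$. The indices received in state $3$ are a function of $(H,M_2,s_1)$, and those received in state $2$ are a function of $(G,M_2,s_2)$. Since $M_2$ is independent of $(M_1,G,H)$, Fano's inequality yields
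\[
nR'\le I(M';H)+nC+o(n),\qquad nR''\le I(X_1^n;G|M')+nC+o(n).
\]
Let $\tilde H$ be a copy of $H$ with the same input and fresh noise. Then $(H+\tilde H)/\sqrt2$ is $X_1^n$ plus standard Gaussian noise, and $H,\tilde H$ are independent given $(X_1^n,M')$. Hence
\[
I(X_1^n;G|M')\le I(X_1^n;H,\tilde H|M')\le2I(X_1^n;H|M').
\]
By the chain rule,
\[
n(2R'+R'')\le2I(X_1^n;H)+3nC+o(n)\le n\log(1+P/2)+3nC+o(n).
\]
The same bound holds for MU~$2$. Substituting in $T=p^2T_1+p(1-p)(T_2+T_3)+(1-p)^2T_4$ gives \eqref{eq:ub}.
\end{IEEEproof}

\section{Quasi-Static Fading Channels}\label{sec:f}
Take $K=2$, any power allocation and any rates. Let the variances be given by \eqref{eq:var} with $b=0$, as in \cite[(25)]{KSS}. Define the following sets of states $(\mathbf a,l)$:
\begin{align*}
\cR_1&=\{(\cL_1|\emptyset)_l\text{ is admissible}\},\\
\cR_2&=\{(\cL_2|\cL_1)_l\text{ is admissible}\},\\
\cR_1^{(j)}&=\{R_{j,1}\le J_l(j1|\emptyset),\ R_{\jb,1}>J_l(\jb1|j1)\},\\
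\cR_{2+j}&=\{R_{j,2}\le J_l(j2|\cL_1),\ R_{\jb,2}>J_l(\jb2|\cL_1,j2)\},\\
\cR_2^{(j)}&=\{R_{j,2}\le J_l(j2|j1)\}.
\end{align*}
By \eqref{eq:J}, these are the sets of \cite[(22), (27)--(29)]{KSS}.

\begin{proposition}[Common outage {\cite[Prop.~4]{KSS}}]\label{prop:common}
The throughput
\[
T=\Pr\{\cR_1\}R(\cL_1)+\Pr\{\cR_1\cap\cR_2\}R(\cL_2)
\]
is achievable.
\end{proposition}

\begin{proposition}[Individual outage {\cite[Prop.~5]{KSS}}]\label{prop:ind}
The throughput
\begin{align}
T={}&\sum_{j=1}^2\Big(\Pr\{\cR_1\}+\Pr\{\cR_1^{(j)}\}\Big)R_{j,1}\notag\\
&+\sum_{j=1}^2\Big(\Pr\{\cR_1\cap\cR_2\}+\Pr\{\cR_1\cap\cR_{2+j}\}+\Pr\{\cR_1^{(j)}\cap\cR_2^{(j)}\}\Big)R_{j,2}\label{eq:ind}
\end{align}
is achievable.
\end{proposition}

Both are proved in Appendix~\ref{app:C}. We bound the probability that each message is reachable, one message at a time, so the possible values of the throughput need not be enumerated.

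\section{Numerical Results}\label{sec:num}
We now show that \cite[Props.~1,~2]{KSS} fail as printed. Consider the non-fading model with
\[
\alpha^2=\tfrac12,\qquad P=\tfrac23,\qquad p=0.9,\qquad C=0.001,\qquad \Delta C=5 .
\]
By Proposition~\ref{prop:ub}, every achievable throughput satisfies
\begin{equation}\label{eq:num}
T\le0.00162+0.09\,\big[2\log\tfrac43+0.006\big]+0.01<0.087 .
\end{equation}
On the other hand, $\Sigma=2$. For either choice of variances, \eqref{eq:var} or \eqref{eq:j2} gives $\frac12\log(1+2/\sigma_2^2)\ge5$, that is, $\sigma_2^2\le2/1023$. With $\lambda_2=1$,
\[
J_2(\cL_2|\cL_1)\ge I(X_1,X_2;V_{1,2})=\frac12\log\Big(1+\frac1{1+\sigma_2^2}\Big)\ge\frac12\log\frac{2048}{1025}>0.499 .
\]
Thus \eqref{eq:cond} allows $R(\cL_2)=0.499$ with all other rates zero. If the other $\lambda_k$ are made small and positive, then by continuity all of \eqref{eq:cond} holds strictly, as \cite{KSS} requires. The resulting value of \eqref{eq:T} is $0.19\cdot0.499>0.094$, which violates \eqref{eq:num}.

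Constraint \eqref{eq:extra} can also be active at the parameters $P=10$~dB, $\alpha=0.3$, $C=1$, $\Delta C=0.5$ used in \cite{KSS}. With separate decompression and $\lambda_2=1$, the right side of \eqref{eq:cb} is about $1.87$ bits, and that of \eqref{eq:extra} about $1.74$ bits.

\section{Concluding Remarks}\label{sec:conc}
One sampling rule performs quantization, refinement and distributed compression, and it reproduces the Gaussian test channels exactly. The throughputs then reduce to checking \eqref{eq:adm}. The proof also covers joint decompression under fading, which was left open in \cite{KSS}. Indeed, with the variances \eqref{eq:var}, the quantity $I(V_{1,1};V_{2,1})$ is continuous in $(\mathbf a,b)$ and at most $I(Y_1;Y_2)<\infty$. So there is a largest $b(\mathbf a)$ that satisfies \eqref{eq:comp}, and Propositions~\ref{prop:common} and~\ref{prop:ind} hold with it in place of $b=0$. We do not claim that any of these throughputs is optimal.

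\appendices
\section{Proof of Lemmas \ref{lem:first} and \ref{lem:reach}}\label{app:A}
The letter $f$ denotes densities and conditional densities of $m$ independent copies of the single-letter variables.

\subsection{Proof of Lemma \ref{lem:first}}
Put $I=I(Y;V|U)=h(V|U)-h(V|Y)$ and write $\rho=I+3\eta$. Let
\[
\gamma=2^{m(I+\eta)},\qquad\delta=2^{-m(I+2\eta)},\qquad L=\lfloor2^{m\rho}\rfloor .
\]
The points of the Poisson process are triples $(v,z,t)$, made of a sequence $v$ of length $m$, a height $z>0$ and an arrival time $t>0$. Slot $i$ is the time interval $((i-1)\delta,i\delta]$. Given $(Y^m,U^m)=(y,u)$, the regions
\[
F=\{(v,z):z<f(v|y)\},\qquad G=\{(v,z):z<\gamma f(v|u)\}
\]
have volumes $1$ and $\gamma$. The sender takes the first point to arrive in $F$, lets $V^m$ be its sequence, and sends the number of its slot, capped at $L$. The receiver outputs the sequence of the first point to arrive in $G$ after the start of that slot.

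The sender's point is uniformly distributed on $F$, so $V^m$ has density $f(\cdot|y)$. This is (i). Since no point of $F$ arrives earlier, the receiver finds the sender's point unless one of the following occurs.
\begin{itemize}
\item The point arrives after slot $L$. Its arrival time is exponential with mean one, so this has probability $e^{-L\delta}\to0$.
\item The point lies outside $G$. This forces $\frac1m\log\frac{f(V^m|Y^m)}{f(V^m|U^m)}>I+\eta$. By (i) and the Markov chain, $(U^m,Y^m,V^m)$ consists of independent copies of $(U,Y,V)$. The left side therefore tends to $I$ in probability.
\item Some point arrives in $G\setminus F$ during the announced slot. The slot is determined by the points in $F$, which are independent of those outside $F$. So this has probability at most $\gamma\delta\to0$.
\end{itemize}
This proves (ii).\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:reach}}
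Fix $0<\epsilon<1$ and let $m$ be the largest even integer with $(1+\epsilon)m\le n$. Give message $jk$ a codebook of $N_{j,k}=\lfloor2^{m(1-\epsilon)R_{j,k}}\rfloor$ independent standard Gaussian words of length $m$. Each MU superimposes its words as in \eqref{eq:single} and is silent for the last $n-m$ channel uses. Fix the state and the messages.

\emph{Backhaul.} We use Lemma~\ref{lem:first} up to six times, with independent Poisson processes. On the first $m/2$ symbols, BS~$1$ uses it with $(U,Y,V)=(\emptyset,Y_1,V_{1,1})$ and BS~$2$ with $(V_{1,1},Y_2,V_{2,1})$. By \eqref{eq:comp}, the two values of $I(Y;V|U)$ are
\[
C+b\qquad\text{and}\qquad I(Y_2;V_{2,1})-I(V_{1,1};V_{2,1})\le C-b,
\]
so the rates $\rho=(1+\epsilon)C\pm b$ suffice. On the other $m/2$ symbols the BSs exchange roles. The two indices of BS $j$ together take at most $2^{m(1+\epsilon)C}\le2^{nC}$ values, and they form $s_j$. If $\Delta C>0$, BS $j$ then obtains $r_j$ by using the lemma on all $m$ symbols, with $(U,Y,V)=(V_{j,1},(Y_j,V_{j,1}),V_{j,2})$ and $\rho=(1+\epsilon)\Delta C$. If $\Delta C=0$, then $V_{j,2}=V_{j,1}$ and nothing more is needed.

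The inputs of each use are independent of its Poisson process. By (i), given the codebooks and the channel noise, the descriptions have density $\prod_jf(v_{j,1}|y_j)f(v_{j,2}|y_j,v_{j,1})$. Hence the transmitted words, the received signals and the descriptions are exactly $m$ independent copies of the variables in \eqref{eq:ch} and \eqref{eq:single}, and they are independent of all untransmitted words. The RCP processes the indices it receives in the above order, using its earlier outputs as $U^m$. At its first mistake, if any, it holds the correct $U^m$. By (ii) and the union bound, it recovers all available descriptions with probability tending to one.

\emph{Messages.} The RCP now runs the finitely many admissible steps that lead to the reachable messages. Looking again at the first mistake, it suffices to treat one step $(\cS|\cD)_l$ supplied with the true $\mathbf V_l^m$ and $W_{\cD}^m$. For nonempty $\cB\subseteq\cS$, there are $\nu_{\cB}=\prod_{jk\in\cB}(N_{j,k}-1)$ message tuples that are wrong exactly on $\cB$. The RCP looks for a unique tuple whose words $w_{\cS}$ satisfy
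\begin{equation}\label{eq:test}
\frac{f(w_{\cB}\,|\,\mathbf V_l^m,W_{\cD}^m,w_{\cS\setminus\cB})}{f(w_{\cB})}\ge m\,\nu_{\cB}
\qquad\text{for all nonempty }\cB\subseteq\cS .
\end{equation}

Consider the true tuple. If $\nu_{\cB}=0$, it passes test $\cB$ trivially. Otherwise $R(\cB)>0$, and by \eqref{eq:adm},
\[
\limsup_{m\to\infty}\tfrac1m\log(m\nu_{\cB})\le(1-\epsilon)R(\cB)<J_l(\cB|\cD,\cS\setminus\cB).
\]
Since the layers are independent, the right side is the limit in probability of $\frac1m\log$ of the ratio in \eqref{eq:test}. So the true tuple passes all tests with probability tending to one.

Now consider a tuple that is wrong exactly on $\cB$. Its words $w_{\cB}$ have density $f(w_{\cB})$ and are independent of the conditioning variables in \eqref{eq:test}, so the ratio has mean one. By Markov's inequality, the tuple passes test $\cB$ with probability at most $1/(m\nu_{\cB})$. Hence some wrong tuple passes with probability at most $2^{|\cS|}/m\to0$.

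\emph{Fixing the code.} An MU whose codeword has energy above $nP$ sends zeros instead. As $n\ge(1+\epsilon)m$, this has vanishing probability. The error probability thus tends to zero in every state and, by dominated convergence, on average over the state. The laws of the codebooks and of the Poisson processes do not depend on the state, so for each $n$ some realization of them does at least as well as this average. The BSs never use the codebooks. The rates per channel use tend to $\frac{1-\epsilon}{1+\epsilon}R_{j,k}$, and $\epsilon$ is arbitrary.\hfill$\blacksquare$

\section{Proof of Propositions \ref{prop:sep} and \ref{prop:joint}}\label{app:B}
In Proposition~\ref{prop:sep}, condition \eqref{eq:comp} holds with $b=0$. In Proposition~\ref{prop:joint}, the covariance matrix of $(Y_1,Y_2)$ has eigenvalues $P(1\pm\alpha)^2+1$, so \eqref{eq:j1} reads
\[
2C=h(V_{1,1},V_{2,1})-h(V_{1,1}|Y_1)-h(V_{2,1}|Y_2)=2I(Y_j;V_{j,1})-I(V_{1,1};V_{2,1}).
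\]
Also, \eqref{eq:j2} reads $\Delta C=I(Y_j;V_{j,2})-I(Y_j;V_{j,1})=I(Y_j;V_{j,2}|V_{j,1})$. Hence \eqref{eq:comp} holds with $b=\frac12I(V_{1,1};V_{2,1})$.

Replace $R_{1,k}$ and $R_{2,k}$ by their average, for each $k$. This preserves \eqref{eq:T}, \eqref{eq:cond} and \eqref{eq:extra}. Exchanging the two cells now preserves the rates and the joint law, and it exchanges states $2$ and $3$.

By the chain rule and the independence of the layers,
\begin{equation}\label{eq:sym}
J_l(\cL_k|\cD)=J_l(1k|\cD)+J_l(2k|\cD,1k)\le J_l(1k|\cD,2k)+J_l(2k|\cD,1k).
\end{equation}
When the last two terms are equal, the sum-rate constraint therefore implies both single-user constraints. By symmetry, this applies to the steps $(\cL_1|\emptyset)_1$ and $(\cL_5|\cL_1,\dots,\cL_4)_4$, which are thus admissible by \eqref{eq:ca} and \eqref{eq:cf}. The step $(\cL_2|\cL_1)_2$ is admissible by \eqref{eq:cb} and \eqref{eq:extra}, and $(13,24|\cL_1,\cL_2)_2$ by \eqref{eq:cc}--\eqref{eq:ce}. So are their mirror images $(\cL_2|\cL_1)_3$ and $(23,14|\cL_1,\cL_2)_3$. In each state, these steps reach all the messages counted in \eqref{eq:T}, and Lemma~\ref{lem:reach} completes the proof.

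Finally, if $\lambda_2=0$, $\alpha=1$ or $\Delta C=0$, the last two terms of \eqref{eq:sym} are also equal for the step $(\cL_2|\cL_1)_2$. In these cases \eqref{eq:cb} implies \eqref{eq:extra}.\hfill$\blacksquare$

\section{Proof of Propositions \ref{prop:common} and \ref{prop:ind}}\label{app:C}
Condition \eqref{eq:comp} holds with $b=0$. Message $j1$ is reachable on $\cR_1$ by the step $(\cL_1|\emptyset)_l$, and on $\cR_1^{(j)}$ by the step $(j1|\emptyset)_l$. Message $j2$ is then reachable on
\[
\cR_1\cap\cR_2,\qquad\cR_1\cap\cR_{2+j},\qquad\cR_1^{(j)}\cap\cR_2^{(j)}
\]
by the further step $(\cL_2|\cL_1)_l$, $(j2|\cL_1)_l$ or $(j2|j1)_l$, respectively. The strict inequalities in the definitions give $\cR_1\cap\cR_1^{(j)}=\emptyset$ and $\cR_2\cap\cR_{2+j}=\emptyset$. The events listed for any one message are therefore disjoint, and $\sum_{j,k}R_{j,k}\Pr\{jk\text{ is reachable}\}$ is at least \eqref{eq:ind}. Lemma~\ref{lem:reach} gives Proposition~\ref{prop:ind}. Running only the steps $(\cL_1|\emptyset)_l$ and $(\cL_2|\cL_1)_l$ gives Proposition~\ref{prop:common}.\hfill$\blacksquare$

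\end{document}
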